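\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A local gradient estimate on Hermitian manifolds]
{A local gradient estimate for holomorphic functions on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the gradient estimate of Miao, Wu and Yang for holomorphic functions of polynomial growth on complete Hermitian manifolds with nonnegative second Ricci curvature. It uses the Bochner formula and one application of the maximum principle on a geodesic ball. The argument gives a local estimate with an explicit constant, and it reaches the endpoint exponent that they left open. Their Liouville theorems for holomorphic functions follow as well.
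\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

On a geodesic ball with nonnegative Ricci curvature, the gradient of a harmonic function at the center is controlled by the size of the function divided by the radius. This goes back to Yau \cite{Yau1975} and Cheng--Yau \cite{ChengYau1975}. For holomorphic functions on a Hermitian manifold, the relevant curvature is the second Ricci curvature of the Chern connection, and the torsion also enters the estimate.

Let $(M^n,g)$ be a connected Hermitian manifold of complex dimension $n$, with Riemannian distance $d$. Completeness refers to $d$, and $B(q,R)$ is the \emph{closed} ball of radius $R$ about $q$. Write $T$ and $\Theta$ for the torsion and curvature of the Chern connection. Given a unitary $(1,0)$ frame $\{e_i\}$, a $(1,0)$ vector $X$ and a holomorphic function $f$, set
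\begin{gather*}
Ric^{(2)}(X,\overline X)=\sum_i\langle\Theta(e_i,\overline e_i)X,X\rangle,\\
|T|^2=\sum_{i<j}|T(e_i,e_j)|^2,\qquad |\nabla f|^2=\sum_i|e_i(f)|^2 .
\end{gather*}
These normalizations agree with those of Miao--Wu--Yang \cite{MWY2026}. Our aim is a simple proof of their main theorem, in the following stronger form.

\begin{theorem}\label{global}
Suppose that $(M^n,g)$ is a complete Hermitian manifold with $Ric^{(2)}\geq 0$ and that $f$ is holomorphic on $M$. Suppose also that
\[
|T|\leq C_1\bigl(1+d(\cdot,p)\bigr)^{\delta},\qquad |f|\leq C_0\bigl(1+d(\cdot,p)\bigr)^{\widetilde\delta}
\]
for a point $p\in M$ and constants $\delta,\widetilde\delta\geq 0$ and $C_0,C_1>0$. Then
\begin{equation}\label{global_est}
|\nabla f|^2(q)\leq C_2\bigl(1+d(q,p)\bigr)^{2\widetilde\delta-1+\delta},\qquad q\in M,
\end{equation}
where $C_2=11n\,4^{\widetilde\delta}\,(1+2^{\delta+1}C_1)\,C_0^2$.
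\end{theorem}

In \cite[Theorem 1.1]{MWY2026} the estimate is proved with any exponent $\lambda>2\widetilde\delta-1+\delta$, and the case of equality is raised as a question. Theorem \ref{global} contains that result and answers the question. By \cite[Example 1.4]{MWY2026}, no fixed positive amount can be subtracted from the exponent. The version for holomorphic mappings into Euclidean $\mathbb C^m$ follows by summing \eqref{global_est} over the components.

Theorem \ref{global} is an immediate consequence of a local estimate. The authors of \cite{MWY2026} point out that their method does not give one.

\begin{theorem}\label{local}
Suppose that $(M^n,g)$ is a complete Hermitian manifold, and that $Ric^{(2)}\geq 0$ and $|T|\leq A$ on $B(q,R)$, where $R>0$. Then every function $f$ holomorphic near $B(q,R)$ satisfies
\begin{equation}\label{local_est}
|\nabla f|^2(q)\leq 11n\Bigl(\frac{1}{R^2}+\frac{2A}{R}\Bigr)\sup_{B(q,R)}|f|^2 .
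\end{equation}
\end{theorem}

We also recover \cite[Corollary 1.2]{MWY2026}, with a weaker growth hypothesis in the first part.

\begin{corollary}\label{Liouville}
Let $(M,g)$, $p$ and $\delta$ be as in Theorem \ref{global}. A holomorphic function $f$ on $M$ is constant in each of the following cases:
\begin{enumerate}
\item $\delta<1$ and $\sup_{B(p,R)}|f|=o(R^{(1-\delta)/2})$ as $R\to\infty$;
\item $\delta=1$ and $f$ is bounded.
\end{enumerate}
\end{corollary}

The proof in \cite{MWY2026}, the only earlier one we know of, first constructs a complete metric on $\mathbb C$ whose negative curvature decays at a prescribed rate. It then proves a Schwarz lemma for such targets by contradiction, examining four cases along a sequence of points chosen as in Omori \cite{Omori} and Cheng--Yau \cite{ChengYau1975}. It quotes the Laplacian comparison theorem of Chen--Yang \cite{CY1984} and treats the cut locus by Calabi's trick \cite{Calabi1958}. The auxiliary metric on $\mathbb C$ causes the loss in the exponent.

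Here we instead divide $f$ by its supremum on the ball and look at a maximum point of
\[
\bigl(R^2-d(q,\cdot)^2\bigr)^2\,|\nabla f|^2\,e^{|f|^2}.
\]
The logarithm of the second factor is subharmonic for the complex Laplacian. The logarithm of the third has complex Laplacian $|\nabla f|^2$, which is the quantity to be estimated. For the first factor we replace the squared distance by the energy of a holomorphic family of curves. The velocity of such a family is a holomorphic section, so the Bochner formula that handles $\partial f$ handles the energy too. No comparison theorem is quoted, and the cut locus plays no role.

\subsection{Further discussion}

The ideas we combine are classical. The maximum principle argument with a supporting function is that of Ahlfors \cite{Ahlfors1938} and Calabi \cite{Calabi1958}. The cutoff comes from Cheng--Yau \cite{ChengYau1975}, and a weight depending on the values of the map appears in Cheng \cite{Cheng1980}. Lemma \ref{Bochner_f} is a special case of the formula of Chern \cite{Chern1968} and Lu \cite{Lu1968}.

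Lemma \ref{barrier} is a barrier form of the comparison theorem of Chen--Yang \cite{CY1984}. Its proof is closest to that of Tosatti \cite[Theorem 4.2]{Tosatti}, who computes the second variation of arc length under holomorphic variations of a geodesic on an almost Hermitian manifold. Following Chen--Yang, he uses parallel fields multiplied by a power of the parameter, and so do we. Working with the energy on a complex manifold lets us read off the second variation from the Bochner formula. For a proof of the comparison theorem by a Riccati inequality, see Yu \cite{Yu}.

When the Chern curvature vanishes, Li--Wu--Yang \cite{LWY2026} obtain a stronger estimate, independent of the torsion, from Cauchy's inequality along holomorphic flows. Their argument needs a parallel holomorphic frame, which is not available here. We do not revisit the results of \cite{MWY2026} on curved targets or on complex Lie groups.

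Section \ref{Sec_2} derives two inequalities from the Bochner formula. In Section \ref{Sec_3} we use them to prove the three results above.

\section{Preliminaries on the Chern connection}\label{Sec_2}

\subsection{The complex Laplacian and the Bochner formula}

Let $D$ be the Chern connection. Its torsion $T(X,Y)=D_XY-D_YX-[X,Y]$ vanishes on pairs of vectors of opposite type. For $(1,0)$ vectors $X$ and $Y$ it is of type $(1,0)$, and $|T(X,Y)|\leq|T|\,|X|\,|Y|$ by the Cauchy--Schwarz inequality. A real vector $X$ satisfies $|X|^2=2|X^{1,0}|^2$, and a real function $v$ satisfies $|dv|^2=2|\partial v|^2$.

The complex Laplacian is $\Box v=\sum_i\partial\overline\partial v(e_i,\overline e_i)$. If $w_1,\dots,w_n$ are holomorphic coordinates with $\{\partial/\partial w_i\}$ unitary at $x$, then $\Box v(x)=\sum_i v_{w_i\overline w_i}(x)$. In particular, $\Box v\leq 0$ at a local maximum.

Let $s$ be a holomorphic section of a Hermitian holomorphic vector bundle, whose Chern connection and curvature we again denote by $D$ and $\Theta$. Since $D_{\overline w_i}s=0$, we have $D_{\overline w_i}D_{w_i}s=-\Theta(\partial_{w_i},\partial_{\overline w_i})s$. Differentiating $|s|^2$ twice therefore gives the Bochner formula
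\begin{equation}\label{Bochner}
\partial|s|^2=\langle Ds,s\rangle,\qquad
\Box|s|^2=|Ds|^2-\sum_i\langle\Theta(e_i,\overline e_i)s,s\rangle .
\end{equation}

\begin{lemma}\label{Bochner_f}
Let $f$ be holomorphic and $u=|\nabla f|^2$. Then $\Box|f|^2=u$, and $\Box\log u\geq 0$ at every point where $u>0$ and $Ric^{(2)}\geq 0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Bochner_f}]
The identity follows from $\partial\overline\partial|f|^2=\partial f\wedge\overline{\partial f}$. Next apply \eqref{Bochner} to the section $s=\partial f$ of the cotangent bundle. Passing to the dual bundle reverses the sign of the curvature, so $\Box u\geq|Ds|^2$. Since $|\partial u|^2\leq u|Ds|^2$, we get $u^2\,\Box\log u=u\,\Box u-|\partial u|^2\geq 0$.
\end{proof}

\subsection{An upper barrier for the squared distance}

\begin{lemma}\label{barrier}
Let $q$ and $x$ be points of a complete Hermitian manifold $(M^n,g)$, and let $r=d(q,x)$. Suppose that $Ric^{(2)}\geq 0$ and $|T|\leq A$ on $B(q,r)$. Then there is a smooth function $E\geq d(q,\cdot)^2$, defined near $x$, such that at $x$
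\[
E=r^2,\qquad |\partial E|^2\leq 2r^2,\qquad \Box E\leq 2n(1+2Ar).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{barrier}]
Let $\gamma:[0,1]\to B(q,r)$ be a shortest curve from $q$ to $x$, with constant speed $r$. Choose a $D$-parallel unitary frame $\{e_i(t)\}$ along $\gamma$, and put $k=1+Ar$.

\smallskip
\noindent\textbf{Step 1: Construction of $E$.}
We deform $\gamma$ through piecewise $C^1$ curves $\gamma_w$ that depend holomorphically on a small $w\in\mathbb C^n$ and satisfy
\begin{equation}\label{family}
\gamma_0=\gamma,\qquad \gamma_w(0)=q,\qquad
\frac{\partial\gamma_w(t)}{\partial w_i}\Big|_{w=0}=t^ke_i(t).
\end{equation}
To do so, choose $0=t_0<\dots<t_N=1$ so that each $\gamma([t_{j-1},t_j])$ lies in a holomorphic chart, and in that chart set
\[
\gamma_w(t)=\gamma(t)+t^k\sum_i w_ie_i(t)+h_j(w),\qquad t_{j-1}\leq t\leq t_j .
\]
Here $h_1=0$, and for $j>1$ the term $h_j$ is determined by continuity at $t_{j-1}$. By induction on $j$, each $h_j$ is holomorphic and $O(|w|^2)$, so \eqref{family} holds.

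The map $w\mapsto\gamma_w(1)$ sends $\partial/\partial w_i$ to $e_i(1)$ at $w=0$. We may thus regard $w$ as a system of holomorphic coordinates centered at $x$ and unitary there. Let $s_t(w)$ be the $(1,0)$ part of the velocity $\gamma_w'(t)$, and define
\[
E(w)=\int_0^1|\gamma_w'(t)|^2\,dt=2\int_0^1|s_t(w)|^2\,dt .
\]
Since $k\geq 1$, all $w$-derivatives of the integrand are continuous on each piece. So $E$ is smooth, and we may differentiate under the integral sign.

The energy of a curve on $[0,1]$ is at least the square of its length. Hence $E\geq d(q,\cdot)^2$, with equality at $x$. By the triangle inequality, $E(y)\geq r^2-2r\,d(x,y)$ for $y$ near $x$. Thus $|dE|\leq 2r$ at $x$, that is, $|\partial E|^2\leq 2r^2$.

\smallskip
\noindent\textbf{Step 2: The bound on $\Box E$.}
Fix $t\notin\{t_0,\dots,t_N\}$. The formula for $\gamma_w$ shows that $s_t$ is a holomorphic section of the pullback of $T^{1,0}M$ by the holomorphic map $w\mapsto\gamma_w(t)$. The Chern connection and curvature of this bundle are the pullbacks of those of $M$. By \eqref{Bochner} and \eqref{family}, at $w=0$ we have
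\[
\Box|s_t|^2=\sum_i|D_{w_i}s_t|^2-t^{2k}Ric^{(2)}(s_t,\overline{s_t})\leq\sum_i|D_{w_i}s_t|^2 .
\]
Interchanging the derivatives in $w_i$ and $t$ produces a torsion term:
\[
D_{w_i}s_t=D_t(t^ke_i)+T(t^ke_i,s_t)=kt^{k-1}e_i+t^k\,T(e_i,s_t).
\]
As $|s_t(0)|\leq r$, this vector has length at most $(k+Ar)t^{k-1}=(2k-1)t^{k-1}$. Therefore
\[
\Box E(x)\leq 2n(2k-1)^2\int_0^1t^{2k-2}\,dt=2n(2k-1)=2n(1+2Ar).\qedhere
\]
\end{proof}

\section{Gradient estimates and Liouville theorems}\label{Sec_3}

\subsection{Proofs of the gradient estimates}

\begin{proof}[Proof of Theorem \ref{local}]
Let $u=|\nabla f|^2$. We may assume that $u(q)>0$ and, after scaling $f$, that $\sup_{B(q,R)}|f|=1$. The continuous function
\[
F=\bigl(R^2-d(q,\cdot)^2\bigr)^2\,u\,e^{|f|^2}
\]
attains its maximum over the compact set $B(q,R)$ at some point $x$. Since $F(x)\geq F(q)>0$, we have $u(x)>0$ and $r=d(q,x)<R$.

Take $E$ from Lemma \ref{barrier} and put $\eta=R^2-E$. Near $x$ we have $0<\eta\leq R^2-d(q,\cdot)^2$, with equality at $x$. So $2\log\eta+\log u+|f|^2$ has a local maximum at $x$, and Lemma \ref{Bochner_f} gives
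\begin{equation}\label{max}
0\geq\Box\bigl(2\log\eta+\log u+|f|^2\bigr)\geq-\frac{2\,\Box E}{\eta}-\frac{2|\partial E|^2}{\eta^2}+u
\qquad\text{at }x.
\end{equation}
Writing $K=2n(1+2AR)\geq 2$, we deduce from Lemma \ref{barrier} that
\[
(\eta^2u)(x)\leq 2K(R^2-r^2)+4r^2\leq 2KR^2 .
\]
Hence $R^4u(q)\leq F(q)\leq F(x)\leq 2eKR^2$. As $4e<11$, this proves \eqref{local_est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $R=1+d(q,p)$. On $B(q,R)$ we have $1+d(\cdot,p)\leq 2R$, so $|T|\leq C_1(2R)^\delta$ and $|f|\leq C_0(2R)^{\widetilde\delta}$ there. Substituting these bounds into \eqref{local_est} and using $R^{-2}\leq R^{\delta-1}$, we obtain \eqref{global_est}.
\end{proof}

\subsection{Proof of the Liouville theorems}

\begin{proof}[Proof of Corollary \ref{Liouville}]
Fix $q\in M$ and let $u=|\nabla f|^2$. It suffices to show that $u(q)=0$.

In Case (1), Theorem \ref{local} gives $u(q)\leq CR^{\delta-1}\sup_{B(p,2R)}|f|^2$ for all $R\geq 1+d(q,p)$, with $C$ independent of $R$. The right-hand side tends to zero as $R\to\infty$.

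In Case (2), we may assume that $|f|\leq 1$ and $|T|\leq C(1+d(q,\cdot))$. Suppose that $u(q)>0$. For $L>0$, let $x$ be a maximum point of
\[
\bigl(L-\log(1+d(q,\cdot)^2)\bigr)^2\,u\,e^{|f|^2}
\]
on the ball where $\log(1+d(q,\cdot)^2)\leq L$, and let $r=d(q,x)$. Apply Lemma \ref{barrier} with $A=C(1+r)$ and put $\psi=\log(1+E)$. At $x$ we have
\[
\Box\psi\leq\frac{2n\bigl(1+2Cr(1+r)\bigr)}{1+r^2}\leq C',\qquad
|\partial\psi|^2\leq\frac{2r^2}{(1+r^2)^2}\leq 1,
\]
where $C'$ depends only on $n$ and $C$. As before, \eqref{max} holds with $\psi$ in place of $E$ and $\eta=L-\psi$. It follows that $L^2u(q)\leq 2e(C'L+1)$, which fails for large $L$.
\end{proof}

\end{document}
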